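\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Standing Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mom}[2]{\big[\,#1\,\big]_{#2}}

\begin{document}

\title{The Optimal Rate of the Riemann--Stein Kernel Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Riemann--Stein kernel method estimates a posterior expectation by integrating a Stein kernel interpolant. For an integrand in $W_2^s$ on a closed $d$-dimensional manifold, evaluated at $n$ states of a Markov chain, the known bound on its mean error is $O((\log n/n)^{s/d})$. We prove that the same estimator, with a standard kernel and no sample splitting, attains $O(n^{-s/d-1/2})$, a rate that no randomised method can improve. This covers independent samples and generic random walk Metropolis chains, and the smoothness we require of the sampler is sharp. We also find the exact asymptotics of the kernel Stein discrepancy. Finally, we extend the equivalence of Stein and Sobolev spaces to non-compact manifolds, under conditions on the target that are necessary and sufficient.
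\end{abstract}

\section{Introduction}

This paper concerns the error made when an expectation
\[
P(f):=\int_M f\dd P
\]
is computed from $n$ values of $f$. Here $(M,g)$ is a connected $d$-dimensional Riemannian manifold without boundary. The density $p$ of $P$, relative to the volume measure $V$, is known only up to a constant factor, as is usual for a Bayesian posterior.

Markov chain Monte Carlo (MCMC) averages have error of order $n^{-1/2}$. On the Sobolev space $W_2^s$, $s>d/2$, there are two faster benchmarks \cite{Bakhvalov,Novak}. The best worst-case error of a given set of $n$ nodes has order $n^{-s/d}$. The best mean error of a randomised method, for an integrand fixed before the nodes are drawn, has order $n^{-s/d-1/2}$. Kernel cubature is designed for the first benchmark. We show that, when its nodes come from MCMC, it also attains the second.

\subsection{Context}

Let $k$ be a kernel on $M$, with reproducing kernel Hilbert space $\cH(k)$, and let $\tau h:=\nabla\cdot(p\nabla h)/p$. Applying $\tau$ to both arguments of $k$ gives the Stein kernel $k_P$. Put $k_{P,\sigma}:=\sigma^2+k_P$, where $\sigma>0$. For a finite set $X\subset M$, the \emph{Riemann--Stein estimator} is the integral of the minimum-norm interpolant of $f|_X$ in $\cH(k_{P,\sigma})$:
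\begin{equation}\label{eq:est}
P_X(f)=\sigma^2\mathbf 1^\top\mathbf K_{P,\sigma}^{-1}\mathbf f .
\end{equation}
Here $\mathbf K_{P,\sigma}$ is the Gram matrix on $X$ and $\mathbf f$ is the vector of values of $f$. The Euclidean construction is due to Oates, Girolami and Chopin \cite{OGC}.

\paragraph*{Previous Work on the Stein Space:}
Barp, Oates, Porcu and Girolami \cite{BOPG} introduced \eqref{eq:est} on a compact manifold. Write $\simeq$ for equality of spaces with equivalent norms. Assuming $\log p\in C^{s+1}$ and $\cH(k)\simeq W_2^{s+2}(M)$, their first main result is\footnote{This is the statement proved in the appendix of \cite{BOPG}. That paper also allows a boundary. However, if $p>0$ on the boundary then its zero-flux condition fails for some $h\in W_2^{s+2}(M)$, so we compare with the closed case.}
\begin{equation}\label{eq:old1}
\cH(k_{P,\sigma})\simeq W_2^s(M).
\end{equation}
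Their second is that, for $n$ states of a uniformly ergodic chain with target $P$,
\begin{equation}\label{eq:old2}
\E|P_X(f)-P(f)|\le C(\log n/n)^{s/d}\|f\|_{W_2^s(M)} .
\end{equation}
On non-compact spaces, attention has centred on the weaker properties of separating measures and controlling weak convergence \cite{GM,BSGM}.

\paragraph*{Previous Work on Rates:}
Krieg and Sonnleitner \cite{KS} obtained the worst-case rate $n^{-s/d}$, with no logarithm, for independent uniform nodes on a closed manifold. Bandoni, Robert and Stoehr \cite{BRS} gave worst-case bounds on $[0,1]^d$ and $\R^d$ that are explicit in the sampling density, with a logarithm for random nodes. They ask whether the density minimising their bound also minimises the true leading constant.

Faster mean errors have been proved for other estimators. By spending part of the sample on a Monte Carlo correction to the interpolant, Oates, Cockayne, Briol and Girolami \cite{OCBG} obtained $n^{-s/d-1/2+\epsilon}$ on Euclidean domains. Leluc, Portier, Segers and Zhuman \cite{LPSZ} obtained $n^{-s/d-1/2}$ for H\"older exponents $s\le1$ with a nearest-neighbour rule. The random trapezoidal rule was analysed in \cite{YKS}. For \eqref{eq:est} in general, we know of no earlier bound with an exponent better than $s/d$ on $W_2^s$.

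\subsection{Our Contributions}

\begin{itemize}
\item {\it Equivalence Without Compactness:} Theorem~\ref{thm:equiv} gives necessary and sufficient conditions for a weighted form of \eqref{eq:old1}. It covers Gaussian and Student targets. On a closed manifold the conditions reduce to $\log p\in W_2^{s+1}$.
\item {\it The Optimal Rate:} Theorem~\ref{thm:rate} improves \eqref{eq:old2} to $n^{-s/d-1/2}$. The estimator is unchanged, and the chain need not target $P$. We add a structural condition on the kernel and a smoothness condition on the chain. Theorem~\ref{thm:sharp} shows that the latter is sharp.
\item {\it The Exact Discrepancy:} Theorem~\ref{thm:ksd} removes the logarithm from \eqref{eq:old2} with no added condition. It also identifies the leading constant of the worst-case error, which answers the analogue of the question in \cite{BRS} for random nodes on a closed manifold.
\end{itemize}
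Section~\ref{sec:back} collects standard tools, Section~\ref{sec:res} states the results and Section~\ref{sec:disc} discusses their limits. Proofs are in Appendix~\ref{sec:proofs}.

\section{Background}\label{sec:back}

Throughout, $s>d/2$ is real. Positive constants $c,C$ may change between lines and never depend on $n$ or $f$. We write $d_M$ for geodesic distance, $B(x,r)$ for an open ball, and $\ip{\xi}:=(1+|\xi|^2)^{1/2}$. For a random variable $Z$, put $[Z]_q:=(\E|Z|^q)^{1/q}$.

\subsection{Weighted Sobolev Spaces}

A smooth $m:M\to(0,\infty)$ is a \emph{scale function} if $\tilde g:=m^2g$ has bounded geometry and $\mathrm d\log m$ is $\tilde g$-bounded together with all its covariant derivatives; compare \cite{Amann}. On a closed manifold we take $m=1$. On $\R^d$ one may take $m=\ip{x}^{\gamma-1}$ for any $\gamma\ge0$.

Let $Q_r:=(-r,r)^d$. Bounded geometry provides charts $\phi_j:U_j\to Q_3$ such that the sets $\phi_j^{-1}(Q_1)$ cover $M$ and each $U_j$ meets boundedly many others. The transition maps, the coefficients of $\tilde g$ and $\tilde g^{-1}$, and a partition of unity $\rho_j$ supported in $\phi_j^{-1}(Q_2)$ have derivatives of every order bounded uniformly in $j$. If the log-density of a measure $\mu$ has uniformly bounded oscillation on the $U_j$, define
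\[
\|f\|_{W_2^r(\mu)}^2:=\sum_j\mu(U_j)\,\|f\circ\phi_j^{-1}\|_{W_2^r(Q_2)}^2 .
\]
Using $Q_3$ in place of $Q_2$ gives an equivalent norm. On a closed manifold this is the usual space $H^r:=W_2^r(M)$, and $(\cdot,\cdot)$ denotes the pairing of $H^{-r}$ with $H^r$ induced by $V$.

\subsection{Functions with Many Zeros}

There is an integer $N_0$ with the following property. If a cube $Q$ of side $r$ has a zero of $v$ in each of its $N_0^d$ congruent subcubes, then
\begin{equation}\label{eq:zeros}
\|v\|_{L^\infty(Q)}\le Cr^{s-d/2}|v|_{s,Q},
\end{equation}
where $|\cdot|_{s,Q}$ is the Sobolev--Slobodeckij seminorm; compare \cite{NWW}. Indeed, by the Bramble--Hilbert lemma $v$ is uniformly within $Cr^{s-d/2}|v|_{s,Q}$ of a polynomial of degree less than $s$. By Markov's inequality, that polynomial is bounded by twice its maximum over the zeros.

Let $M$ be closed and let $\|\cdot\|$ be equivalent to the norm of $H^s$. A \emph{cutoff at scale $r$} is a function with $|\nabla^j\chi|\le C_jr^{-j}$ for all $j\ge0$. The following standard facts come from \eqref{eq:zeros}, scaling in charts, and the definition of the seminorm. In them, $B$ is a ball of radius $r$.
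\begin{itemize}
\item[(F1)] If $v$ is supported in $B$, then $\|v\|_\infty\le Cr^{s-d/2}\|v\|$.
\item[(F2)] If $\chi$ is a cutoff at scale $r$ supported in $B$, then $\|\chi v\|\le C(\|v\|+r^{-s}\|v\|_{L^2(B)})$.
\item[(F3)] If every point of $M$ is within $\delta$ of a zero of $v$, then $\|v\|_{L^2}\le C\delta^s\|v\|$. If every point of $B$ is within $\epsilon_0r$ of a zero, for a small constant $\epsilon_0$, then $\|v\|_{L^2(B)}\le Cr^s\|v\|$.
\item[(F4)] If the supports of the $v_i$ have bounded overlap, then $\|\sum v_i\|^2\le C\sum\|v_i\|^2$.
\end{itemize}

\subsection{Pseudodifferential Operators}

Fix $\varrho:=d/(2s)<1$. On a closed manifold, let $\Psi^r$ be the operators with symbols in $S^r_{1,\varrho}$, that is,
$|\partial_x^\gamma\partial_\xi^{\gamma'}\mathsf a|\le C_{\gamma,\gamma'}\ip{\xi}^{r-|\gamma'|+\varrho|\gamma|}$.
We use their standard calculus \cite{Taylor}. They map $H^{t+r}$ to $H^t$, and commuting with a smooth function lowers the order by one. For $r>0$ their kernels are $O(d_M(x,y)^{-d-r})$ off the diagonal.

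Put $\Psi^r_0:=\Psi^r$. Let $\Psi^r_j$ consist of those $B\in\Psi^r$ with $[W,B]\in\Psi^r_{j-1}$ for every smooth vector field $W$. These classes contain the operators of type $(1,0)$, and $\Psi^r_j\subset\Psi^{r+1}_{j+1}$. They are preserved by diffeomorphisms and, by the Leibniz rule, by products, adjoints and inversion of invertible elliptic operators.

\subsection{Poisson Processes}

Let $Y$ be a Poisson process with finite diffuse intensity $\mu$. For a bounded functional $G$, put $\mathcal D_yG:=G(Y\cup\{y\})-G(Y)$. With $\mu_\theta:=(1-\theta)\mu_0+\theta\mu_1$, the Poincar\'e inequality and the perturbation formula \cite[Chs.~18--19]{LP} state that
\begin{align}
\operatorname{Var}G&\le\int\E(\mathcal D_yG)^2\,\mu(\mathrm dy),\label{eq:var}\\
\E_{\mu_1}G-\E_{\mu_0}G&=\int_0^1\!\!\int\E_{\mu_\theta}[\mathcal D_yG]\,(\mu_1-\mu_0)(\mathrm dy)\dd\theta.\label{eq:pert}
\end{align}

We also use the \emph{soft local times} of Popov and Teixeira \cite[Sec.~4]{PT}. Let $\eta$ be Poisson on $M\times(0,\infty)$ with intensity $\mu\otimes\mathrm du$, and let $\varphi$ be a probability density relative to $\mu$. Let $\xi$ be the least number for which the graph of $\xi\varphi$ meets $\eta$, say above $y^*$. Then $y^*\sim\varphi\mu$ and $\xi\sim\mathrm{Exp}(1)$. The other points, lowered by $\xi\varphi$, form a copy of $\eta$, and these three objects are independent.

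\section{Results}\label{sec:res}

\subsection{Setting}

\begin{assumption}
For some scale function $m$, the density $p$ is positive and $C^1$, with $|\nabla\log p|\le Cm$ and $P(m^2+m^{-2})<\infty$.
\end{assumption}

\begin{assumption}
$\cH(k)\simeq W_2^{s+2}(m^2P)$.
\end{assumption}

On a closed manifold these say only that $\log p\in C^1$ and $\cH(k)\simeq H^{s+2}$. In general one may take
\[
k(x,y)=\sum_j\frac{\rho_j(x)\rho_j(y)}{(pm^{2-d})(z_j)}\,k_0\big(\phi_j(x)-\phi_j(y)\big),\qquad z_j\in U_j,
\]
where $k_0$ is the Mat\'ern kernel of $W_2^{s+2}(\R^d)$. An unnormalised $p$ suffices here.

\subsection{First Main Result: When the Stein Space is a Sobolev Space}

\begin{theorem}[First Main Result]\label{thm:equiv}
We have $\cH(k_{P,\sigma})\simeq W_2^s(m^{-2}P)$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] $\sup_j\|\nabla(\log p\circ\phi_j^{-1})\|_{W_2^s(Q_2)}<\infty$;
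\item[(ii)] $\inf_{a\in\R}\int(v-a)^2m^2\dd P\le C\int|\nabla v|^2\dd P$ for all $v\in W_2^1(m^2P)$.
\end{itemize}
In particular, on a closed manifold \eqref{eq:old1} holds if and only if $\log p\in W_2^{s+1}(M)$.
\end{theorem}

For a smooth target with bounded score derivatives and $m=1$, compactness is thus replaced by exactly the Poincar\'e inequality for $P$.

\begin{example}\label{ex}
On $\R^d$, let $p\propto e^{-U}$ and $\gamma>0$. Suppose $|\nabla^jU|\le C_j\ip{x}^{\gamma-j}$ for $j\ge1$, and $x\cdot\nabla U\ge c|x|^\gamma$ for large $|x|$. Then (i) and (ii) hold with $m=\ip{x}^{\gamma-1}$. This includes Gaussian targets. They also hold, with $m=\ip{x}^{-1}$, for the standard Student target with $\nu>2$ degrees of freedom.
\end{example}

\subsection{Second Main Result: The Optimal Error Bound}

From now on $X=\{x_1,\dots,x_n\}$ is the set of states of a Markov chain with transition kernel $T$, started at any $x_0$. Repeated states count once. The chain has an invariant distribution $\Pi$ with density $\pi$, and $\log\pi$ has uniformly bounded oscillation on the $U_j$. We allow $\Pi\ne P$. Put $L:=\lfloor s\rfloor+1$ and consider three conditions.
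\begin{itemize}
\item[(C1)] $M$ is closed and $\log p\in W_2^{s+1}(M)\cap C^L(M)$.
\item[(C2)] The integral operator $K$ of $k$ is an elliptic pseudodifferential operator of order $-2s-4$ and type $(1,0)$.
\item[(C3)] The chain is uniformly ergodic and
\[
T(x,\mathrm dy)=t(x,y)V(\mathrm dy)+(1-a(x))\delta_x(\mathrm dy).
\]
The functions $t(x,\cdot)$ are bounded in some H\"older space, and
$\lambda(y):=\int t(x,y)\,\Pi(\mathrm dx)$ is positive.
\end{itemize}
For integer $s$, (C1) is the hypothesis $\log p\in C^{s+1}$ of \cite{BOPG}. Condition (C2) holds for the Mat\'ern kernel, $K=(1-\Delta)^{-s-2}$, and for restrictions of Euclidean Mat\'ern kernels of the appropriate order to an embedded manifold. In (C3), $a(x)$ is the probability of leaving $x$. Invariance gives $\lambda=a\pi$, so $\lambda$ is the rate at which \emph{new} states appear.

\begin{theorem}[Second Main Result]\label{thm:rate}
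Assume (C1)--(C3), and that $\lambda\in C^\alpha(M)$ with $0<\alpha\le d/2$. Then, for all $n\ge1$ and $f\in W_2^s(M)$,
\[
\E|P_X(f)-P(f)|\le C\,n^{-(s+\alpha)/d}\,\|f\|_{W_2^s(M)} .
\]
In particular, if $\lambda\in C^{d/2}(M)$ then the rate is $n^{-s/d-1/2}$. The same bound holds for the estimator $\lim_{\sigma\to\infty}P_X(f)$.
\end{theorem}

\begin{corollary}\label{cor}
Under (C1) and (C2), the rate $n^{-s/d-1/2}$ holds for
\begin{itemize}
\item[(a)] independent samples from $P$, or from any positive density in $C^{d/2}(M)$;
\item[(b)] the Metropolis chain with a smooth symmetric proposal density that is positive on the diagonal, when $\pi$ is smooth and has only non-degenerate critical points.
\end{itemize}
\end{corollary}

No method using $n$ values of $f$ has a better rate, by Bakhvalov's argument \cite{Bakhvalov,Novak}. Give independent random signs to $2n$ disjoint bumps, each of norm $n^{-1/2}$ and of integral at least $cn^{-1-s/d}$. Their sum is bounded in $H^s$ by (F4), and at least $n$ signs go unobserved.

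The dependence on $\alpha$ is also sharp, in every dimension.

\begin{theorem}\label{thm:sharp}
Let $M=\R^d/\mathbb Z^d$, $p=1$ and $K=(1-\Delta)^{-s-2}$. For each non-integer $\alpha\in(0,d/2)$ there is a $P$-reversible chain satisfying (C3), with $\lambda\in C^\alpha$, such that
\[
\limsup_{n\to\infty}\;n^{(s+\alpha)/d}\sup_{\|f\|_{W_2^s}\le1}\E|P_X(f)-P(f)|>0 .
\]
\end{theorem}

Since $\alpha$ can be small, the exponent in \eqref{eq:old2} cannot be improved for all uniformly ergodic chains at once.

\subsection{Exact Asymptotics of the Kernel Stein Discrepancy}

Let $e(X)$ be the worst-case error of $P_X$ on the unit ball of $\cH(k_{P,\sigma})$. Let $\mathrm{KSD}(X)=(\mathbf 1^\top\mathbf K_P^{-1}\mathbf 1)^{-1/2}$ be the kernel Stein discrepancy of $X$ with optimal weights. They are related by $e^{-2}=\sigma^{-2}+\mathrm{KSD}^{-2}$ \cite{BOPG}.

Call the chain \emph{geometric} if $T^n(x_0,\cdot)\to\Pi$ geometrically fast in total variation, and $\|T^{n_0}-\Pi\|_{L^2(\Pi)\to L^2(\Pi)}<1$ for some $n_0$. Uniformly ergodic chains are geometric (Lemma~\ref{lem:void}).

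\begin{theorem}\label{thm:ksd}
(a) Let $M$ be compact or not. If (i) holds and the chain is geometric, then
\[
\E\,e(X)^2\le Cn^{-2s/d}\int_M m^{2s+2}\,p\,\pi^{-2s/d}\dd V .
\]
(b) Assume (C1)--(C3), and that $K-(1-\Delta)^{-s-2}$ has order $-2s-5$. Then
\[
\lim_{n\to\infty}n^{2s/d}\,\E\,\mathrm{KSD}(X)^2=\lim_{n\to\infty}n^{2s/d}\,\E\,e(X)^2=c_{s,d}\int_M p^2\lambda^{-2s/d}\dd V,
\]
where $c_{s,d}\in(0,\infty)$ depends only on $s$ and $d$, and $c_{1,1}=1/2$.
\end{theorem}

The limit depends on the chain only through $\lambda=a\pi$; the autocorrelation plays no further part. By H\"older's inequality, it is smallest exactly when $\lambda$ is the probability density proportional to $p^{2d/(2s+d)}$. This is the density proposed in \cite{BRS}.

\section{Discussion}\label{sec:disc}

The worst integrand for a set $X$ depends on $X$. For an integrand fixed in advance, the errors made in different parts of $M$ largely cancel, and Theorem~\ref{thm:rate} measures this cancellation. One set of weights is therefore rate-optimal for both benchmarks, and no sample needs to be held back. At cost $O(n^3)$, the bound beats the MCMC rate per unit cost when $s>d$, whereas \eqref{eq:old2} gives this only for $s>3d/2$.

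Theorems~\ref{thm:rate} and \ref{thm:ksd}(b) are proved only on closed manifolds. We do not know whether (C2) can be weakened to norm equivalence alone. The constants depend on $\min\lambda$, so the asymptotic regime may begin late when $\Pi$ is concentrated.

\appendix

\section{Proofs of Theoretical Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:equiv} and Example~\ref{ex}}

In each chart,
\begin{equation}\label{eq:chart}
m^{-2}\tau=\sum_{i,l}\tilde g^{il}\partial_i\partial_l+b\cdot\nabla,
\end{equation}
where $b-\tilde g^{-1}\nabla\log p$ has uniformly bounded derivatives of every order. Thus $b$ is uniformly bounded, and (i) says that $b$ is uniformly bounded in $W_2^s$. Also $\|v\|^2_{W_2^1(m^2P)}\asymp P(m^2v^2+|\nabla v|^2)$. Compactly supported functions are dense, so
\begin{equation}\label{eq:green}
P(v\,\tau h)=-P\big(g(\nabla v,\nabla h)\big),\qquad v\in W_2^1(m^2P),\quad h\in W_2^2(m^2P).
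\end{equation}
Taking $v=1$ gives $P(\tau h)=0$. The rules for images and sums of reproducing kernels then give
\[
\|f\|^2_{\cH(k_{P,\sigma})}=\sigma^{-2}P(f)^2+\inf\{\|h\|^2_{\cH(k)}:\tau h=f-P(f)\}.
\]
Since $P(m^2+m^{-2})<\infty$, the space $W_2^s(m^{-2}P)$ contains the constants, and $P$ is a bounded functional on it.

\emph{Sufficiency.} On a cube, $W_2^s$ is an algebra. Hence (i) and \eqref{eq:chart} show that $\tau:W_2^{s+2}(m^2P)\to W_2^s(m^{-2}P)$ is bounded. This is one embedding.

For the other, let $P(f)=0$. We use the Lax--Milgram lemma, as in \cite{CFP}. By (ii), it gives a weak solution of $\tau h=f$ with $\|h\|_{W_2^1(m^2P)}\le C\|f\|_{L^2(m^{-2}P)}$. Multiplication by $b$ is bounded on $W_2^r$ for $0\le r\le s$. Move $b\cdot\nabla h$ to the right-hand side. Interior elliptic regularity then improves $h\in W_2^{r+1}$ to $h\in W_2^{r+2}$ on a smaller cube. After finitely many steps, uniformly over charts,
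\[
\|h\|_{W_2^{s+2}(Q_2)}\le C\big(\|m^{-2}f\|_{W_2^s(Q_3)}+\|h\|_{W_2^1(Q_3)}\big).
\]
Squaring and summing with weights $(m^2P)(U_j)$ gives $\|h\|_{\cH(k)}\le C\|f\|_{W_2^s(m^{-2}P)}$.

\emph{Necessity.} The equivalence makes $\tau:W_2^{s+2}(m^2P)\to W_2^s(m^{-2}P)$ bounded. Let $h$ be the $i$th coordinate of a chart, multiplied by a fixed cutoff equal to $1$ on $Q_2$. Then $m^{-2}\tau h=b_i$ on $Q_2$, and (i) follows.

For (ii), let $v_j$ be the mean of $v\circ\phi_j^{-1}$ on $Q_2$, and put $\bar v:=\sum_j\rho_jv_j$. Subtract a constant from $v$ so that $f:=m^2\bar v$ has $P(f)=0$. The Poincar\'e inequality on cubes and the bounds on $\rho_j$ give
\[
\|v-\bar v\|_{L^2(m^2P)}\le C\|\nabla v\|_{L^2(P)},\qquad \|f\|_{W_2^s(m^{-2}P)}\le C\|v\|_{L^2(m^2P)} .
\]
By the equivalence, $f=\tau h$ with $\|\nabla h\|_{L^2(P)}\le C\|v\|_{L^2(m^2P)}$. Now \eqref{eq:green} gives
\[
\|v\|^2_{L^2(m^2P)}=P(v\,\tau h)+P\big(m^2v(v-\bar v)\big)\le C\|\nabla v\|_{L^2(P)}\|v\|_{L^2(m^2P)},
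\]
which is (ii). On a closed manifold (ii) always holds. \qed

\medskip
In Example~\ref{ex}, (i) follows from $m^{-j}|\nabla^jU|\le C_j$. For (ii), put $Z:=x\ip{x}^{\gamma-2}$, with $\gamma=0$ in the Student case. Then $|Z|\le m$, and $Z\cdot\nabla U-\nabla\cdot Z\ge cm^2$ outside a ball $B$. (For the Student target the left side is asymptotic to $(\nu+2)m^2$.) Integration by parts gives
\[
cP(m^2v^2)\le CP(1_Bv^2)+2P(m|v||\nabla v|).
\]
Subtract from $v$ its mean on $B$, and apply the Poincar\'e inequality on $B$ and Cauchy--Schwarz.

\subsection{Proof of Theorem~\ref{thm:ksd}(a)}

The first lemma is the hitting bound for expander walks \cite{AKS}.

\begin{lemma}\label{lem:void}
Uniformly ergodic chains are geometric. For a geometric chain and every measurable $B$, we have $\Prob(X\cap B=\emptyset)\le Ce^{-cn\Pi(B)}$.
\end{lemma}
\begin{proof}
Under uniform ergodicity, $T^n-\Pi$ tends to $0$ on $L^\infty(\Pi)$ and has norm at most $2$ on $L^1(\Pi)$. Interpolation gives the first claim.

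For a geometric chain, write $T^{n_0}=c\Pi+(1-c)T'$ with $\|T'\|_{L^2(\Pi)}\le1$. Then $\|1_{B^c}T^{n_0}1_{B^c}\|\le1-c\Pi(B)$, which proves the bound for a stationary start. From $x_0$, discard the first $n/2$ steps, at an additive cost $Ce^{-cn}$.
\end{proof}

We have $e(X)=\sup\{P(f):f|_X=0,\ \|f\|_{\cH(k_{P,\sigma})}\le1\}$. By (i), such $f$ are bounded in $W_2^s(m^{-2}P)$. As in \cite{KS}, we use the local size of the holes in $X$.

In chart $j$, call a cube \emph{good} if each of its $N_0^d$ subcubes meets $X$. Starting from $Q_1$, split a cube into its $2^d$ children whenever all of them are good. Let $r_j(u)$ be the side of the terminal cube containing $u$. Every terminal cube is good or equals $Q_1$. So \eqref{eq:zeros} gives
\[
\int_{Q_1}r_j^{-2s}(f\circ\phi_j^{-1})^2\le C\|f\circ\phi_j^{-1}\|^2_{W_2^s(Q_2)},
\]
and by Cauchy--Schwarz
\[
e(X)^2\le C\sum_j(m^2P)(U_j)\int_{Q_1}r_j^{2s}.
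\]
A terminal cube has a child that is not good. Hence $\Prob(r_j(u)=r)\le Ce^{-cn\Pi(U_j)r^d}$, and summing over dyadic $r$ gives $\E\,r_j(u)^{2s}\le C(n\Pi(U_j))^{-2s/d}$. Finally $\Pi(U_j)\asymp\pi m^{-d}$ on $U_j$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

We first replace the Stein kernel by a pseudodifferential one. We then show that the influence of a node decays with distance. This controls the variance and the bias for Poisson nodes, and a coupling transfers the result to the chain.

\subsubsection*{Replacing the Kernel}

By Theorem~\ref{thm:equiv}, the integral operator $K_{P,\sigma}=\sigma^2\,1\otimes1+\tau K\tau^*:H^{-s}\to H^s$ is bounded and coercive.

\begin{lemma}\label{lem:smooth}
There is a symmetric coercive $K':H^{-s}\to H^s$ such that $A:=(K')^{-1}\in\Psi_L^{2s}$ and $D:=K_{P,\sigma}-K'$ is Hilbert--Schmidt from $H^{-s}$ to $H^s$.
\end{lemma}
\begin{proof}
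We use symbol smoothing \cite{Taylor}. By a partition of unity, $\tau-\Delta$ is a finite sum of terms $\zeta\,b\cdot\nabla\,\zeta$ in charts. Here $\zeta$ is a smooth cutoff and $b\in W_2^s\cap C^{L-1}$ has compact support. Take an even $\varphi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. Define $b^\#(\cdot,\xi)$ to have Fourier transform $\varphi(\eta/\ip{\xi}^\varrho)\hat b(\eta)$. Let $\tau'$ be $\tau$ with each $b$ replaced by $b^\#(x,-\mathrm i\nabla)$.

The $x$-derivatives of $b^\#$ of order at most $L-1$ lie in $S^0_{1,\varrho}$. The identity $[w\partial_i,B]=w[\partial_i,B]+[w,B]\partial_i$ and induction give $\tau'-\Delta\in\Psi^1_{L-1}$. So $\tau'\in\Psi^2_L$, and it is elliptic. Let $N$ be the $L^2$-projection onto the finite-dimensional space $\ker\tau'^*\subset C^\infty$. Then $K':=\tau'K\tau'^*+\sigma^2N\in\Psi_L^{-2s}$ is elliptic and coercive, so $A\in\Psi_L^{2s}$.

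If $|\eta|\ge\ip{\xi}^\varrho$ then $\ip{\xi+\eta}\le2\ip{\xi}^{1-\varrho}|\eta|$. Hence each term of $\tau-\tau':H^{s+2}\to H^s$ has squared Hilbert--Schmidt norm at most
\[
C\int\ip{\xi}^{-2s-2}\int_{|\eta|\ge\ip{\xi}^\varrho}\ip{\xi+\eta}^{2s}|\hat b(\eta)|^2\dd\eta\dd\xi\le C\|b\|_{W_2^s}^2\int\ip{\xi}^{-2-d}\dd\xi<\infty .
\]
Up to finite rank, $D=(\tau-\tau')K\tau^*+\tau'K(\tau-\tau')^*$.
\end{proof}

Give $H^s$ the inner product $\ip{u,v}:=(Au,v)$ and its norm $\|\cdot\|$. For a finite set $Y$, let $Z_Y$ be the functions vanishing on $Y$. Define $G_Y:H^{-s}\to Z_Y$ by $\ip{G_Y\nu,v}=(\nu,v)$ for all $v\in Z_Y$. Put
\[
u_Y:=G_Yp,\qquad \psi_{Y,y}:=G_Y\delta_y/\|G_Y\delta_y\|,
\]
with $\psi_{Y,y}:=0$ if $y\in Y$. The interpolation residual of $f$ is its projection onto $Z_Y$. So the cubature rule built from $K'$ has error $\ip{u_Y,f}$, and squared worst-case error $\|u_Y\|^2=P(u_Y)$. Since $\psi_{Y,y}$ spans $Z_Y\ominus Z_{Y\cup\{y\}}$,
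\begin{equation}\label{eq:add}
u_Y-u_{Y\cup\{y\}}=P(\psi_{Y,y})\,\psi_{Y,y}.
\end{equation}

The next lemma parallels the stability of kriging under an equivalent change of Gaussian measure \cite{Stein}.

\begin{lemma}\label{lem:transfer}
Let $\nu:=P-P_X$ and $\nu':=Au_X$. Then $\|\nu-\nu'\|_{H^{-s}}\le C\|D\nu'\|$. If $\E|(\nu',f)|\le\varepsilon\|f\|$ for every $f$, then $\E\|D\nu'\|\le C\varepsilon$.
\end{lemma}
\begin{proof}
The measure $\mu:=\nu-\nu'$ is supported on $X$, where $K_{P,\sigma}\nu$ and $K'\nu'$ both vanish. Thus $(\mu,K_{P,\sigma}\mu)=-(\mu,D\nu')$, which gives the first claim.

Let $(e_i)$ be an orthonormal basis of the dual of $(H^s,\|\cdot\|)$. Put $f:=\sum_i\gamma_iDe_i$, where the $\gamma_i$ are independent standard Gaussians, independent of $X$. Given $X$, the variable $(\nu',f)$ is centred Gaussian with variance $\|D\nu'\|^2$. Hence
\[
\E\|D\nu'\|=\sqrt{\pi/2}\;\E|(\nu',f)|\le C\varepsilon\,\E\|f\|\le C\varepsilon\|D\|_{\mathrm{HS}} .\qedhere
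\]
\end{proof}

\subsubsection*{Decay of Influence}

Put $\ell:=n^{-1/d}$. Let $\cN$ be a maximal $\ell$-separated subset of $M$. Let $(\chi_x)_{x\in\cN}$ be a partition of unity by cutoffs at scale $\ell$, supported in $B(x,2\ell)$. Since $s>d/2$, we can fix
\[
\tfrac{3d}2<\beta<2s+\tfrac d2,\qquad\text{and put}\qquad\omega(x,y):=(1+d_M(x,y)/\ell)^{-\beta}.
\]
Both $\sum_{x\in\cN}\omega(x,y)$ and $n\int\omega(x,y)\dd V(y)$ are bounded. They remain bounded with an extra factor $(1+d_M(x,y)/\ell)^{d/2}$ inside.

For $\nu\in H^{-s}$, let $|\nu|_y$ be the supremum of $(\nu,v)$ over $v$ supported in $B(y,2\ell)$ with $\|v\|\le1$. For $B\in\Psi^{2s}$ and a bounded function $\varphi$, the kernel bound and (F1) give
\begin{equation}\label{eq:local}
|Bw|_y\le C\sum_{x\in\cN}\omega(x,y)\|\chi_xw\|,\qquad|\varphi|_y\le C\ell^{s+d/2}\|\varphi\|_\infty .
\end{equation}

Call a random finite set $Y$ \emph{$n$-dense} if $\Prob(Y\cap B=\emptyset)\le Ce^{-cnV(B)}$ for all balls $B$. For quasi-uniform nodes and certain local operators, Lagrange functions decay exponentially \cite{HNW}. We need an estimate for random nodes and a non-local operator.

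\begin{lemma}\label{lem:decay}
Let $Y$ be $n$-dense and $1\le q<\infty$. For $x\in\cN$, $y\in M$, and any random $\nu\in H^{-s}$,
\begin{align}
\mom{\|\chi_x\psi_{Y,y}\|}{q}&\le C_q\,\omega(x,y),\label{eq:psi}\\
\mom{\|\chi_xG_Y\nu\|}{q}&\le C_q\sum_{y\in\cN}\omega(x,y)\mom{|\nu|_y}{2q}.\label{eq:G}
\end{align}
\end{lemma}
\begin{proof}
Choose $\vartheta>0$ with $\beta+\vartheta s<\beta':=d/2+2s(1-\vartheta)$. Let $\epsilon\le\epsilon_0$ be a small constant, fixed below. Given $R$, put $r_i:=2^iR$ and $\delta_i:=\epsilon2^{\vartheta i}R$. Let $R=R_y$ be the least element of $\{2\ell,4\ell,\dots\}$ such that, for all $i\ge0$, every point of $B(y,r_{i+1})$ is within $\delta_i$ of $Y$. Distance to the empty set is taken to be $\operatorname{diam}M$. A union bound over $\delta_i/2$-nets gives
\[
\Prob(R_y>2^j\ell)\le C\sum_{i\ge0}(2^i/\epsilon)^d\exp\big(-c(\epsilon2^{\vartheta i+j})^d\big).
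\]
So all moments of $R_y/\ell$ are bounded.

We claim that, if $\nu$ is supported in $B(y,2\ell)$ and $w=G_Y\nu$, then
\begin{equation}\label{eq:claim}
\|\chi_xw\|\le C(R/\ell)^{s+\beta}\omega(x,y)\|w\| .
\end{equation}
Taking $\nu=\delta_y$ gives \eqref{eq:psi}. For \eqref{eq:G}, write $\nu=\sum_{y\in\cN}\chi_y\nu$. By (F2) and (F3), $\|\chi_yv\|\le C(R_y/\ell)^s\|v\|$ for $v\in Z_Y$. Hence $\|G_Y(\chi_y\nu)\|\le C(R_y/\ell)^s|\nu|_y$, and \eqref{eq:G} follows from \eqref{eq:claim} and H\"older's inequality.

To prove the claim, let $\|w\|=1$. Take a finite partition of unity $(\zeta_i)_{i\ge0}$ by cutoffs at scales $r_i$. Here $\zeta_0=1$ on $B(y,r_0)$ and is supported in $B(y,r_1)$, while for $i\ge1$, $\zeta_i$ is supported in $\{r_{i-1}\le d_M(\cdot,y)\le r_{i+1}\}$. Put $w_i:=\zeta_iw$ and $a_i:=\|w_i\|$. The function $w_i$ vanishes on $Y$ and outside $B(y,r_{i+1})$, so (F3) gives
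\begin{equation}\label{eq:small}
\|w_i\|_{L^2}\le C\delta_i^sa_i .
\end{equation}
Since $\zeta_i^2w\in Z_Y$, we have $\ip{w,\zeta_i^2w}=(\nu,\zeta_i^2w)=1_{i=0}$. Therefore
\begin{equation}\label{eq:comm}
a_i^2-1_{i=0}=\sum_j([A,\zeta_i]w_j,w_i).
\end{equation}

\emph{Terms with $|i-j|\ge3$.} The supports are at distance at least $r_{\max(i,j)}/4$. By the kernel bound and \eqref{eq:small}, the term is at most
\[
Cr_{\max(i,j)}^{-d-2s}(r_ir_j)^{d/2}(\delta_i\delta_j)^sa_ia_j\le C\epsilon^{2s}2^{-\beta'|i-j|}a_ia_j .
\]

\emph{Terms with $|i-j|\le2$.} With $r=r_i$, we have
\begin{equation}\label{eq:near}
|([A,\zeta_i]w_j,w_i)|\le Cr^{-1/2}\|w_j\|_{H^{s-1/2}}\|w_i\| .
\end{equation}
If $r>2\operatorname{diam}M$, then $\zeta_i$ is constant and the left side vanishes. If $r\asymp1$, this holds because the commutator has order $2s-1$. For small $r$, dilate a chart centred at $y$ by $1/r$. Up to a smooth kernel, $r^{2s}A$ acquires the symbol
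\begin{equation}\label{eq:symbol}
r^{2s}\mathsf a(rx,\xi/r),
\end{equation}
where $\mathsf a$ is the symbol of $A$. Uniformly in $r$, this symbol satisfies the $S^{2s}_{1,\varrho}$ estimates for $|\xi|\ge1$ and is bounded for $|\xi|\le2$. Split it smoothly into these two parts. The first has a commutator of order $2s-1$ with the dilated cutoff, and the second has a bounded kernel. This proves \eqref{eq:near} at unit scale. The dilated functions are supported in a fixed ball, where Sobolev norms of positive order are equivalent to homogeneous ones. Scaling back gives \eqref{eq:near}.

Interpolation and \eqref{eq:small} give $\|w_j\|_{H^{s-1/2}}\le C\delta_j^{1/2}a_j$. So these terms are at most $C\epsilon^{1/2}a_ia_j$.

Now \eqref{eq:comm} yields
\[
a_i\le1_{i=0}+C\epsilon^{1/2}\sum_j2^{-\beta'|i-j|}a_j ,
\]
with $C$ independent of $\epsilon$. The number $S:=\max_i2^{(\beta+\vartheta s)i}a_i$ thus satisfies $S\le1+C\epsilon^{1/2}S$. Fix $\epsilon$ small enough that $S\le2$. By (F2) and \eqref{eq:small}, $\|\chi_xw_i\|\le C(R/\ell)^s2^{-\beta i}$. Moreover $\chi_xw_i=0$ unless $1+d_M(x,y)/\ell\le2^{i+2}R/\ell$. Summing over $i$ proves \eqref{eq:claim}.
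\end{proof}

\begin{lemma}\label{lem:one}
If $Y$ is $n$-dense and $1\le q<\infty$, then
\[
\mom{P(\psi_{Y,y})}{q}\le C_q\ell^{s+d/2},\qquad n\int\mom{\ip{f,\psi_{Y,y}}}{q}^2\dd V(y)\le C_q\|f\|^2 .
\]
\end{lemma}
\begin{proof}
For any $\nu$ and $\psi$, we have $|(\nu,\psi)|\le\sum_x|\nu|_x\|\chi_x\psi\|$. With $\nu=p$, \eqref{eq:local} and \eqref{eq:psi} give the first bound. With $\nu=Af$, Cauchy--Schwarz bounds the integrand by $C\sum_x\omega(x,y)|Af|_x^2$. Finally, $\sum_x|Af|_x^2\le C\|f\|^2$ is the dual form of (F4).
\end{proof}

\subsubsection*{Poisson Nodes}

Let $Y$ be Poisson with intensity $n\lambda V$; it is $n$-dense. By \eqref{eq:var}, \eqref{eq:add} and Lemma~\ref{lem:one} with $q=4$,
\begin{equation}\label{eq:variance}
\operatorname{Var}\ip{u_Y,f}\le n\int\E\big[P(\psi_{Y,y})^2\ip{f,\psi_{Y,y}}^2\big]\lambda(y)\dd V(y)\le C\ell^{2s+d}\|f\|^2 .
\end{equation}
The bias is $\ip{F_\lambda,f}$, where $F_\lambda:=\E u_Y$. Although $u_Y$ oscillates at scale $\ell$, its mean does not.

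\begin{lemma}\label{lem:bias1}
If $\lambda$ is smooth and positive, then $\|F_\lambda\|_{C^L}\le C\ell^{2s}$. The constant is uniform when $\log\lambda$ ranges over a bounded subset of $C^\infty(M)$.
\end{lemma}
\begin{proof}
Fix $z\in M$. Choose smooth divergence-free vector fields that form a basis at $z$. For $d=1$ take the unit field. For $d\ge2$ take fields $(\partial_j\varphi)\partial_i-(\partial_i\varphi)\partial_j$ in volume-preserving coordinates. After division by $\lambda$, their flows preserve $\lambda V$. Let $\Theta_h$, $h\in\R^d$, be the composition of these flows at times $h_1,\dots,h_d$. Then $h\mapsto\Theta_h(z)$ parametrises a neighbourhood of $z$, and $\Theta_hY$ has the law of $Y$. So
\[
F_\lambda(\Theta_hz)=\E\,u^h(z),\qquad u^h:=u_{\Theta_hY}\circ\Theta_h\in Z_Y .
\]
Define $(A_hu,v):=\ip{u\circ\Theta_h^{-1},v\circ\Theta_h^{-1}}$ and $p_h:=(p\circ\Theta_h)\operatorname{Jac}\Theta_h$. Then
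\begin{equation}\label{eq:pull}
(A_hu^h,v)=(p_h,v)\qquad\text{for all }v\in Z_Y,
\end{equation}
an equation on a space that does not depend on $h$.

For some vector field $W$ depending smoothly on $h$,
\[
\partial_{h_i}A_h=A_hW+W^*A_h=[A_h,W]-(\nabla\cdot W)A_h .
\]
As $A\in\Psi_L^{2s}$, the derivatives $\partial_h^\gamma A_h$ with $|\gamma|\le L$ are bounded in $\Psi^{2s}$ for $|h|\le1$. By density of smooth functions, $A_h:H^s\to H^{-s}$ is strongly $C^L$ in $h$. It is also uniformly coercive, and $p_h$ is $C^L$ with values in $C(M)$. Hence $u^h$ is $C^L$ in $H^s$, with derivatives bounded independently of $Y$, and we may differentiate under the expectation. At $h=0$, \eqref{eq:pull} gives
\[
\partial^\gamma u^h=G_Y\Big(\partial^\gamma p_h-\sum_{0\ne\gamma'\le\gamma}\binom{\gamma}{\gamma'}\partial^{\gamma'}\!A_h\;\partial^{\gamma-\gamma'}u^h\Big).
\]
Induction on $|\gamma|$, using \eqref{eq:local} and \eqref{eq:G}, shows that
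\begin{equation}\label{eq:size}
\sup_{x\in\cN}\mom{\|\chi_x\partial^\gamma u^h|_{h=0}\|}{q}\le C_q\ell^{s+d/2}\qquad(|\gamma|\le L,\ q<\infty).
\end{equation}
By (F1), $\E|\partial^\gamma u^h(z)|\le C\ell^{2s}$ at $h=0$. All bounds are uniform in $z$, by compactness, and in $\lambda$ as stated.
\end{proof}

The case $\gamma=0$ of \eqref{eq:size} uses no flow. It holds for every $n$-dense $Y$, and gives
\begin{equation}\label{eq:moments}
\mom{\|u_Y\|^2}{q}=\mom{P(u_Y)}{q}\le C_q\ell^{2s}.
\end{equation}

\begin{lemma}\label{lem:bias2}
If $\lambda\in C^\alpha$ is positive and $0<\alpha\le d/2$, then $\|F_\lambda\|\le C\ell^{s+\alpha}$.
\end{lemma}
\begin{proof}
For $z\in M$, let $\lambda_z$ be the Taylor polynomial of $\lambda$ at $z$ of degree less than $\alpha$, with its non-constant part cut off at a small fixed radius. Then $|\lambda-\lambda_z|\le Cd_M(\cdot,z)^\alpha$, and the functions $\log\lambda_z$ are bounded in $C^\infty$. Write $F:=F_\lambda$ and $F_z:=F_{\lambda_z}$. By \eqref{eq:pert}, \eqref{eq:add}, \eqref{eq:psi} and Lemma~\ref{lem:one},
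\begin{equation}\label{eq:compare}
\|\chi_x(F-F_z)\|\le C\ell^{s+d/2}\,n\!\int d_M(y,z)^\alpha\omega(x,y)\dd V(y)\le C\ell^{s+d/2}(\ell+d_M(x,z))^\alpha .
\end{equation}
The last step uses $\beta>d+\alpha$. By (F1),
\begin{equation}\label{eq:pointwise}
|F-F_z|\le C\ell^{2s}(\ell+d_M(\cdot,z))^\alpha .
\end{equation}
In particular $\|F\|_\infty\le C\ell^{2s}\le C\ell^{s+\alpha}$.

Let $\zeta$ be a fixed cutoff in a chart, and let $\triangle_h^L$ be the $L$th difference with step $h$. Since $L>s$, it suffices to prove
\[
\int_{|h|\le1}\int|\triangle_h^L(\zeta F)(u)|^2\dd u\,\frac{\mathrm dh}{|h|^{d+2s}}\le C\ell^{2s+2\alpha}.
\]
For $|h|\ge\ell$, choose $z$ within $C|h|$ of $u$. Lemma~\ref{lem:bias1} and \eqref{eq:pointwise} bound the difference by $C\ell^{2s}|h|^\alpha$. As $\alpha<s$, this range contributes at most $C\ell^{2s+2\alpha}$.

For $|h|<\ell$, divide the range of $u$ into $O(\ell^{-d})$ cubes of side $\ell$. On each cube, write $F=F_z+\sum_x\chi_x(F-F_z)$ with $z$ nearby. Only boundedly many $x$ contribute, all within $C\ell$ of $z$. By Lemma~\ref{lem:bias1} and \eqref{eq:compare}, the cube contributes at most $C\ell^d(\ell^{2s+2L}+\ell^{2s+2\alpha})$.
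\end{proof}

\subsubsection*{From Poisson Nodes to the Chain}

\begin{lemma}\label{lem:couple}
Under (C3), $X$ can be coupled with a Poisson process $Y$ of intensity $n\lambda V$ so that
\[
\E|\ip{u_X-u_Y,f}|\le C\ell^{s+d/2}\|f\|,\qquad\E\big|\|u_X\|^2-\|u_Y\|^2\big|\le C\ell^{2s+d/2}.
\]
\end{lemma}
\begin{proof}
Since $(1-a(x))^n\le T^n(x,\{x\})$ and $\Pi$ has no atoms, uniform ergodicity gives $\inf a>0$. Let $X':=X\setminus\{x_0\}$, which is $n$-dense by Lemma~\ref{lem:void}. By \eqref{eq:add} and Lemma~\ref{lem:one}, we may replace $X$ by $X'$.

Let $(y_i,h_i)_{i\ge1}$, ordered by height $h_i$, be a Poisson process on $M\times(0,\infty)$ with intensity $\lambda V\otimes\mathrm dh$. Put $\Lambda:=\int\lambda\dd V$. The $y_i$ are independent with density $\lambda/\Lambda$. Put $Y:=\{y_i:h_i\le n\}$ and $Y_i:=\{y_1,\dots,y_i\}$.

At step $i$ of the chain, let $\iota_i\sim\mathrm{Bernoulli}(a(x_{i-1}))$ decide whether to move, and generate each move by soft local times. Then $X'=\{y_i:h_i\le\Gamma(y_i)\}$, where
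\[
\Gamma(y):=\sum_{i=1}^n\frac{\iota_i\xi_i}{a(x_{i-1})}\,\frac{t(x_{i-1},y)}{\lambda(y)},\qquad\xi_i\sim\mathrm{Exp}(1).
\]
For a bounded function $\varphi$,
\[
\Big[\,\sum_{i=1}^n\frac{\iota_i\xi_i}{a(x_{i-1})}\varphi(x_{i-1})-n\Pi(\varphi)\Big]_q\le C_q\sqrt n\,\|\varphi\|_\infty .
\]
Indeed, uniform ergodicity gives $\varphi-\Pi(\varphi)=\tilde\varphi-T\tilde\varphi$ with $\|\tilde\varphi\|_\infty\le C\|\varphi\|_\infty$. So the expression is a martingale plus a bounded term, and Burkholder's inequality applies. Apply this to $\varphi=t(\cdot,y)/\lambda(y)$ and to its increments in $y$, which are uniformly H\"older. Kolmogorov's continuity criterion gives $[\,\sup_y|\Gamma(y)-n|\,]_q\le C_q\sqrt n$ for every $q$.

Put $j^\pm:=\max(0,\lfloor\Lambda n\pm j\sqrt n\rfloor)$. Let $J$ be the least integer $j\ge1$ for which both $X'$ and $Y$ lie between $Y_{j^-}$ and $Y_{j^+}$. The last bound and Poisson tail estimates give $\Prob(J\ge j)\le C_qj^{-q}$ for every $q$. Since $\|u_{X'}\|,\|u_Y\|\le C$, the event $J>\Lambda\sqrt n/2$ contributes less than any power of $1/n$.

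Let $j\le\Lambda\sqrt n/2$. The functions $\psi_i:=\psi_{Y_{i-1},y_i}$, for $j^-<i\le j^+$, form an orthonormal basis of $Z_{Y_{j^-}}\ominus Z_{Y_{j^+}}$. Summing over this range, put
\[
S_j^2:=\sum_iP(\psi_i)^2,\qquad \tilde S_j^2:=\sum_i\ip{f,\psi_i}^2 .
\]
On $\{J=j\}$, each of $u_{X'}$ and $u_Y$ differs from $u_{Y_{j^+}}$ by the projection of $A^{-1}p$ onto a subspace of the span of the $\psi_i$. Hence
\[
|\ip{u_{X'}-u_Y,f}|\le2S_j\tilde S_j,\qquad\big|\|u_{X'}\|^2-\|u_Y\|^2\big|\le S_j^2 .
\]
Each $Y_{i-1}$ is $n$-dense and independent of $y_i$. So Lemma~\ref{lem:one} gives
\[
[S_j^2]_2\le Cj\sqrt n\,\ell^{2s+d},\qquad\E\tilde S_j^2\le Cjn^{-1/2}\|f\|^2 .
\]
By H\"older's inequality, the event $\{J=j\}$ contributes at most $Cj\,\Prob(J=j)^{1/4}\ell^{s+d/2}\|f\|$ to the first expectation, and at most $Cj\,\Prob(J=j)^{1/2}\ell^{2s+d/2}$ to the second. Both are summable in $j$.
\end{proof}

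Together, \eqref{eq:variance} and Lemmas~\ref{lem:bias2} and \ref{lem:couple} give $\E|\ip{u_X,f}|\le C\ell^{s+\alpha}\|f\|$. Lemma~\ref{lem:transfer} transfers this bound to $P-P_X$.

The limit $\sigma\to\infty$ of the estimator equals $P_X(f)/P_X(1)$, for any fixed $\sigma$. Its error is $P_X(f-P(f))/P_X(1)$. Since $\mathrm{KSD}(X)^2\le\max_xk_P(x,x)$, we have $P_X(1)=(1+\sigma^{-2}\mathrm{KSD}(X)^2)^{-1}\ge c$. This completes the proof of Theorem~\ref{thm:rate}. \qed

\subsection{Proof of Corollary~\ref{cor}}

In (a), $t(x,y)=\lambda(y)=\pi(y)$, and $p\in C^L\subset C^{d/2}$.

In (b), let $\kappa$ be the proposal density. Then $t(x,y)=\kappa(x,y)\min(1,\pi(y)/\pi(x))$ is Lipschitz and bounded below near the diagonal. As $M$ is compact and connected, Doeblin's condition holds, and so does (C3). Also
\[
\lambda(y)=\pi(y)+\int\kappa(x,y)\,\varphi(\pi(x)-\pi(y))\dd V(x),
\]
where $\varphi(u)$ is $\min(u,0)$, smoothly truncated outside the relevant range. Write $\varphi(u)=\int\hat\varphi(r)e^{\mathrm iru}\dd r$, where $\hat\varphi(r)=O(\ip{r}^{-2})$. By stationary phase, $\int\kappa(x,y)e^{\mathrm ir\pi(x)}\dd V(x)$ and all its $y$-derivatives are $O(\ip{r}^{-d/2})$. Each $y$-derivative of $e^{-\mathrm ir\pi(y)}$ costs one power of $r$. So $\lambda\in C^j$ for every integer $j<d/2+1$, including $j=\lceil d/2\rceil$. \qed

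\subsection{Proof of Theorem~\ref{thm:sharp}}

Here $\tau'=\tau$ and $K'=K_{P,\sigma}$. Put $\gamma_i(x):=\cos(2\pi N_ix_1)$, with integers $N_i$ to be chosen, and
\[
\lambda:=\tfrac12+\sum_{i\ge1}N_i^{-\alpha}\gamma_i .
\]
We require $N_{i+1}\ge2N_i$, $\sum_iN_i^{-\alpha}\le1/4$ and $\sum_{j>i}N_j^{-\alpha}\le N_i^{-\alpha}/i$. The series is lacunary, so $\lambda\in C^\alpha$. The chain with $a=\lambda$ and $t(x,y)=2\lambda(x)\lambda(y)$ is $P$-reversible and satisfies (C3) with this $\lambda$. By Lemma~\ref{lem:couple} with $f=F_\lambda/\|F_\lambda\|$, it suffices to show that $\|F_\lambda\|\ge c\ell^{s+\alpha}$ for infinitely many $n$.

Let $\lambda_i$ be the partial sums. Fix $i$, and let $\E_\theta$ refer to the Poisson intensity $n(\lambda_{i-1}+\theta N_i^{-\alpha}\gamma_i)$, where $n$ may be real. All these intensities lie between $n/4$ and $n$, so the constants below do not depend on $i$.

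Put $\Phi(n):=\int_0^1\E_\theta\|u_Y\|^2\dd\theta$. Every finite set satisfies $\|u_Y\|\ge c(1+|Y|)^{-s/d}$ \cite[Cor.~1]{KS}. With \eqref{eq:moments}, this gives $\Phi(n)\asymp n^{-2s/d}$. Hence, for a constant $C_0$, every interval $[n_1,C_0n_1]$ with $n_1\ge1$ contains an $n$ with $-n\Phi'(n)\ge c\ell^{2s}$. For such $n$, put
\[
\varphi(y):=n\int_0^1\E_\theta P(\psi_{Y,y})^2\dd\theta .
\]
By \eqref{eq:pert}, $\int\varphi\ge c\ell^{2s}$, and by Lemma~\ref{lem:one}, $\varphi\le C\ell^{2s}$. The set $\{|\gamma_i|\le\delta\}$ has volume $O(\delta)$. So $\int\varphi\gamma_i^2\ge c_1\ell^{2s}$ for a constant $c_1>0$.

Next, $|\gamma_i(x)-\gamma_i(y)|\le C(N_id_M(x,y))^{1/2}$. By \eqref{eq:psi} and (F1),
\[
\mom{(\gamma_i,\psi_{Y,y})-\gamma_i(y)P(\psi_{Y,y})}{2}\le C\ell^{s+d/2}(N_i\ell)^{1/2}.
\]
Therefore \eqref{eq:pert} and \eqref{eq:add} give
\[
(\gamma_i,F_{\lambda_{i-1}}-F_{\lambda_i})\ge N_i^{-\alpha}\ell^{2s}\big(c_1-C(N_i\ell)^{1/2}\big).
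\]
Take $n_1$ to be a large constant multiple of $N_i^d$. Then $\ell\asymp1/N_i$, and the bracket is at least $c_1/2$.

Three further terms are $o(N_i^{-\alpha}\ell^{2s})$ as $i\to\infty$. First, Lemma~\ref{lem:bias1} gives $|(\gamma_i,F_{\lambda_{i-1}})|\le C(\lambda_{i-1})N_i^{-L}\ell^{2s}$, and we choose $N_i$ large after $\lambda_{i-1}$ is fixed. Second, \eqref{eq:pert} and \eqref{eq:psi} give $|(\gamma_i,F_\lambda-F_{\lambda_i})|\le C\ell^{2s}N_i^{-\alpha}/i$. Third, by the same estimates, rounding $n$ to an integer changes $(\gamma_i,F_\lambda)$ by $O(\ell^{2s}/n)$.

Thus $|(\gamma_i,F_\lambda)|\ge cN_i^{-\alpha}\ell^{2s}$ for large $i$. Since $\|\gamma_i\|_{H^{-s}}\asymp N_i^{-s}$, we get $\|F_\lambda\|\ge c\ell^{s+\alpha}$. \qed

\subsection{Proof of Theorem~\ref{thm:ksd}(b)}

By (C3), $\lambda\in C^\alpha$ for some $\alpha\in(0,d/2]$. In the notation of Lemma~\ref{lem:transfer},
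\[
\big|e(X)^2-\|u_X\|^2\big|\le C\|u_X\|\,\|D\nu'\|\le C\|u_X\|^{3/2}\|D\nu'\|^{1/2}.
\]
By that lemma and \eqref{eq:moments}, the mean of the right side is $O(\ell^{2s+\alpha/2})$. Also $0\le\mathrm{KSD}^2-e^2\le Ce^4\le C\|u_X\|^4$, whose mean is $O(\ell^{4s})$. By Lemma~\ref{lem:couple}, it remains to study $\E\|u_Y\|^2=P(F_\lambda)$. Since $|F_\lambda|\le C\ell^{2s}$, it suffices to show that, for each $z$,
\begin{equation}\label{eq:limit}
r^{-2s}F_\lambda(z)/p(z)\to c_{s,d},\qquad r:=(n\lambda(z))^{-1/d}.
\end{equation}

Dilate normal coordinates at $z$ by $1/r$. The intensity of $Y$ then tends to $1$ locally uniformly. Realise these processes under the graphs of their intensities, from one Poisson process on $\R^d\times(0,\infty)$. Almost surely, on each bounded set, they eventually agree with a unit-rate Poisson process $\eta$. In the new coordinates put
\[
u_n:=r^{-2s}u_Y/p(z),\qquad w_n:=r^{d-2s}G_Y\delta_z .
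\]
By \eqref{eq:G}, \eqref{eq:local} and (F1), their $W_2^s$ norms on the unit ball around $x$ have $q$th moment norms $O(1)$ and $O(\ip{x}^{-\beta})$ respectively. Let $\bar u$ and $\bar w$ be weak limits in $L^2(\Prob;W_2^s(B))$ for all balls $B$, possibly along different subsequences. They obey the same bounds with $q=2$, and they vanish on $\eta$.

The hypothesis on $K$ gives $A-(1-\Delta)^s\in\Psi^{2s-1}$. So the symbol \eqref{eq:symbol} converges to $|\xi|^{2s}$. Between compactly supported cutoffs, the dilated operators are uniformly bounded from $H^s$ to $H^{-s}$, and converge strongly to $(-\Delta)^s$. By \eqref{eq:local}, contributions from outside a large ball are small uniformly in $n$. We may therefore pass to the limit in the equations defining $u_n$ and $w_n$. For every $v\in L^2(\Prob;W_2^s(\R^d))$ that has fixed compact support and vanishes on $\eta$,
\[
\E\big((-\Delta)^s\bar u,v\big)=\E\int v,\qquad\E\big((-\Delta)^s\bar w,v\big)=\E\,v(0).
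\]
Let $(\zeta_i)_{i\in\mathbb Z^d}$ be a partition of unity by translates of one cutoff. Testing with $\zeta_i\bar u$ and $\zeta_j\bar w$ gives
\[
\E\,\bar u(0)=\sum_{i,j}\E\big((-\Delta)^s(\zeta_i\bar u),\zeta_j\bar w\big)=\E\int\bar w .
\]
The sum converges absolutely, since its terms are $O(\ip{i-j}^{-d-2s}\ip{j}^{-\beta})$.

This argument also applies when $\bar u$ and $\bar w$ come from different choices of $(M,k,p,\lambda,z)$, coupled to the same $\eta$. So $c_{s,d}:=\E\,\bar u(0)$ depends neither on the subsequence nor on those choices, which proves \eqref{eq:limit}. It is positive by the lower bound \cite[Cor.~1]{KS}.

For $d=s=1$, we have $\bar u(x)=(x-x_-)(x_+-x)/2$, where $x_\pm$ are the neighbours of $x$ in $\eta$. The two gaps are independent $\mathrm{Exp}(1)$ variables, so $c_{1,1}=1/2$. \qed

\begin{thebibliography}{99}\small
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Deterministic simulation in LOGSPACE. \emph{Proc. STOC}, 1987.
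\bibitem{Amann} H.~Amann. Function spaces on singular manifolds. \emph{Math. Nachr.} 286, 2013.
\bibitem{Bakhvalov} N.~S. Bakhvalov. On the approximate calculation of multiple integrals. \emph{Vestnik Moskov. Univ.}, 1959.
\bibitem{BRS} E.~Bandoni, C.~P. Robert and J.~Stoehr. Rate-optimal randomised kernel quadrature. arXiv:2605.18134, 2026.
\bibitem{BOPG} A.~Barp, C.~J. Oates, E.~Porcu and M.~Girolami. A Riemann--Stein kernel method. \emph{Bernoulli} 28, 2022. arXiv:1810.04946.
\bibitem{BSGM} A.~Barp, C.-J. Simon-Gabriel, M.~Girolami and L.~Mackey. Targeted separation and convergence with kernel discrepancies. \emph{J. Mach. Learn. Res.} 25, 2024.
\bibitem{CFP} T.~Courtade, M.~Fathi and A.~Pananjady. Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55, 2019.
\bibitem{GM} J.~Gorham and L.~Mackey. Measuring sample quality with kernels. \emph{Proc. ICML}, 2017.
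\bibitem{HNW} T.~Hangelbroek, F.~J. Narcowich and J.~D. Ward. Kernel approximation on manifolds I: bounding the Lebesgue constant. \emph{SIAM J. Math. Anal.} 42, 2010.
\bibitem{KS} D.~Krieg and M.~Sonnleitner. Function recovery on manifolds using scattered data. arXiv:2109.04106.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LPSZ} R.~Leluc, F.~Portier, J.~Segers and A.~Zhuman. Speeding up Monte Carlo integration: control neighbors for optimal convergence. arXiv:2305.06151.
\bibitem{NWW} F.~J. Narcowich, J.~D. Ward and H.~Wendland. Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. \emph{Math. Comp.} 74, 2005.
\bibitem{Novak} E.~Novak. \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}. Springer, 1988.
\bibitem{OCBG} C.~J. Oates, J.~Cockayne, F.-X. Briol and M.~Girolami. Convergence rates for a class of estimators based on Stein's method. \emph{Bernoulli} 25, 2019.
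\bibitem{OGC} C.~J. Oates, M.~Girolami and N.~Chopin. Control functionals for Monte Carlo integration. \emph{J. R. Stat. Soc. B} 79, 2017.
\bibitem{PT} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17, 2015.
\bibitem{Stein} M.~L. Stein. \emph{Interpolation of Spatial Data}. Springer, 1999.
\bibitem{Taylor} M.~E. Taylor. \emph{Pseudodifferential Operators and Nonlinear PDE}. Birkh\"auser, 1991.
\bibitem{YKS} S.~Yakowitz, J.~E. Krimmel and F.~Szidarovszky. Weighted Monte Carlo integration. \emph{SIAM J. Numer. Anal.} 15, 1978.
\end{thebibliography}

\end{document}
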